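# Byott's solubility problem and finite simple skew braces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Byott conjectured that a finite skew brace with soluble additive group has soluble multiplicative group. A counterexample was found in 2026. We determine the extent of the failure. In any finite skew brace, every nonabelian simple section of the multiplicative group is a section of the additive group or is $\mathrm{PSL}_2(7)$. A counterexample of order $n$ exists if and only if $2^3 3^7 7^8$ divides $n$. A finite group is a quotient of the multiplicative group of a finite *simple* skew brace with soluble additive group if and only if all its nonabelian composition factors are $\mathrm{PSL}_2(7)$. We also prove that every finite skew brace embeds in a finite simple skew brace, and every finite brace in a finite simple brace.

## 1. Introduction

All groups and skew braces are finite. A *skew brace* is a set $B$ with two group structures $(B,+)$ and $(B,\circ)$ such that each map $\lambda_a\colon b\mapsto -a+a\circ b$ is an automorphism of $(B,+)$. It is a *brace* if $(B,+)$ is abelian, and is *of soluble type* if $(B,+)$ is soluble. An *ideal* is a $\lambda$-invariant subgroup normal in both groups. A nonzero skew brace is *simple* if it has no proper nonzero ideal. Throughout,
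$$L=\mathrm{PSL}_2(7)\cong \mathrm{GL}_3(2),\qquad n_0=2^3\,3^7\,7^8=100\,860\,958\,296 .$$

### Previous results

Byott [7] constructed the first infinite family of simple skew braces that are not braces and do not come from nonabelian simple groups. They are of soluble type. Damele [11, 12] found further families. For braces, following Bachiller's first nontrivial examples [2], Cedó, Jespers and Okniński [9] showed that every abelian group embeds in the additive group of a simple brace.

Which groups can appear in such skew braces? Byott [5] asked whether soluble type forces $(B,\circ)$ to be soluble, and the affirmative answer became known as *Byott's conjecture*. The following is known.

- The conjecture holds for cube-free orders and orders at most $2000$ [20], for orders prime to $3$ [14], and when $(B,+)$ has nilpotent derived subgroup [10].
- Byott [6] proved that $L$ is a section of the multiplicative group of any counterexample, so its order is divisible by $168$. For a *minimal* counterexample he proved that $L$ is the only nonabelian composition factor.
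- Di Matteo, Ferrara and Trombetti [13] disproved the conjecture with an example of order $n_0$.

These results leave open whether other simple groups, such as $\mathrm{Alt}(5)$, can occur, how small a counterexample can be, and which groups arise from simple skew braces.

### New results

**Theorem A.** *Let $G$ be a transitive subgroup of $\mathrm{Hol}(N)=N\rtimes\mathrm{Aut}(N)$, with point stabiliser $H$. Every nonabelian simple section of $G$ is a section of $N$, a section of $H$, or isomorphic to $L$.*

*In particular, for every skew brace $B$, each nonabelian simple section of $(B,\circ)$ other than $L$ is a section of $(B,+)$.*

**Theorem B.** *There is a skew brace of order $n$ with soluble additive group and insoluble multiplicative group if and only if $n_0$ divides $n$. Every such skew brace of order $n_0$ is simple.*

**Theorem C.** *For a group $G$ the following are equivalent.*

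1. *Every nonabelian composition factor of $G$ is isomorphic to $L$.*
2. *$G$ is a section of the multiplicative group of a skew brace of soluble type.*
3. *There is a simple skew brace of soluble type with multiplicative group $K\rtimes G$, where $K$ is soluble.*

By Theorem B, the group $K$ cannot in general be omitted.

**Theorem D.** *Let $A$ be any skew brace.*

*(a) $A$ embeds in a simple skew brace $B$ such that $(B,\circ)=K\rtimes(A,\circ)$ and every nonabelian composition factor of $K$ or of $(B,+)$ is a composition factor of $(A,+)$.*

*(b) $A$ embeds in a simple skew brace whose additive group is the direct product of an abelian group and a subgroup of a direct power of $(A,+)$. In particular, every brace embeds in a simple brace.*

A Galois extension with group $G$ has a Hopf–Galois structure of type $N$ exactly when some skew brace has multiplicative group $G$ and additive group $N$ [19, Appendix A]. So if a Galois extension has a Hopf–Galois structure of soluble type, the composition factors of its Galois group are cyclic or $L$. Moreover, that group is soluble unless $n_0$ divides the degree.

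The classification of finite simple groups enters through Guralnick's theorem (§2) and the solubility of $\mathrm{Out}(S)$ for simple $S$, including its use in the O'Nan–Scott theorem. The constructions in §§5–6 do not use it.

## 2. Affine actions

An *affine action* of $G$ on a group $N$ is a homomorphism $G\to\mathrm{Hol}(N)$. We write it as $g\cdot x=c(g)\lambda_g(x)$ and call $\lambda$ its linear part. Regular affine actions correspond to skew braces with additive group $N$ and multiplicative group $G$ [15, Theorem 4.2].

Suppose the action is transitive, and let $N_1\trianglelefteq N_2\le N$ be $\lambda$-invariant. The identity $c(gh)=c(g)\lambda_g(c(h))$ gives:

> **(2.1)** The sets $G_i=c^{-1}(N_i)$ are subgroups, and $G_2$ acts affinely and transitively on $N_2/N_1$ with point stabiliser $G_1$.

For a nonabelian simple group $T$, call a group *$T$-free* if it has no section isomorphic to $T$. This property passes to subgroups, quotients and extensions. All proper subgroups of $L$ are soluble, so $L$ is $T$-free whenever $T\not\cong L$.

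Suppose $G$ acts on a disjoint union of nonempty sets $\Delta_i$ ($i\in I$), permuting these sets. We call the induced action on $\Omega=\prod_i\Delta_i$ a *product action*. Its *component* $A_i$ is the group induced on $\Delta_i$ by the stabiliser of $i$.

**Lemma 2.1.** *The components of a transitive product action are transitive.*

*Proof.* Suppose $O\subsetneq\Delta_i$ is an orbit of $A_i$. Replace $\Delta_{gi}$ by $gO$ for every $g\in G$. This is well defined and gives a nonempty proper $G$-invariant subset of $\Omega$, a contradiction. ∎

We use **Guralnick's theorem** [16]. If a nonabelian simple group $S$ acts transitively on $p^a>1$ points, with $p$ prime, then one of the following holds:

- $S=\mathrm{Alt}(p^a)$ in its natural action;
- $S=\mathrm{PSL}_d(q)$ acting on points or hyperplanes, with $p^a=(q^d-1)/(q-1)$;
- $(S,p^a)$ is $(\mathrm{PSL}_2(11),11)$, $(M_{11},11)$, $(M_{23},23)$ or $(\mathrm{PSU}_4(2),27)$.

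The next proposition is due to Byott [6] for soluble stabilisers, and is closely related to Baumeister's work on factorisations of primitive groups [4]. We claim no novelty for it, but give a short proof. The cohomological reduction is in the style of [1].

**Proposition 2.2.** *Let $V=\mathbb F_p^n$, and let $G\le\mathrm{AGL}(V)$ be transitive with irreducible linear part. Then either $G$ contains all translations, or $p=2$ and $G$ has a transitive normal subgroup isomorphic to a direct power of $L$.*

*Proof.* Assume that $G$ does not contain all translations. By irreducibility it contains no nontrivial translation, so its linear action is faithful. A nontrivial normal subgroup of a transitive permutation group has no fixed point. Together with Clifford's theorem, this gives:

> (∗) If $1\neq D\trianglelefteq G$, then $V$ is a semisimple $D$-module with no trivial constituent, and $H^1(D,V)\ne0$.

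We also need the following fact.

> (†) If $D=D_1D_2$ with $[D_1,D_2]=1$, and both factors act nontrivially on an irreducible $D$-module $U$, then $H^1(D,U)=0$.

Indeed, $U^{D_1}=0$, so restriction embeds $H^1(D,U)$ in $H^1(D_1,U)^{D_2}$. As a $D_2$-module, $H^1(D_1,U)$ is a section of a direct sum of copies of $U$. It therefore has no trivial composition factor, which proves (†).

Let $M$ be a minimal normal subgroup of $G$. By (∗), it is neither a $p$-group nor a $p'$-group. So $M=S_1\times\dots\times S_k$ with the $S_i$ nonabelian simple.

Applying (∗) and (†) to $MC_G(M)$ gives $C_G(M)=1$. Applying them to $M$ shows that on some irreducible $M$-constituent of $V$ exactly one $S_i$ acts nontrivially. The constituents are $G$-conjugate, so this holds for all of them. Hence $V=\bigoplus V_i$, where $V_i=[V,S_i]$.

Put $\Delta_i=V/\sum_{j\ne i}V_j$. Then $G$ acts on $V=\prod\Delta_i$ by a product action. The component $A_i$ is transitive by Lemma 2.1, and is irreducible because $G$ is. It has $S_i$ as a normal subgroup, so it does not contain the translation group, which is self-centralising. For $j\neq i$, the perfect group $S_j$ acts on $\Delta_i$ by translations, hence trivially. It is therefore enough to prove that $p=2$, that $S_i\cong L$, and that $S_i$ is transitive on $\Delta_i$.

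Replacing $(G,M)$ by $(A_i,S_i)$, we may assume that $M=S$ is simple, so $S\le G\le\mathrm{Aut}(S)$. The $S$-orbits are permuted transitively by $G$. They have a common length $p^a>1$, and $p^{n-a}$ divides $|\mathrm{Out}(S)|$. If $1\ne g\in S$ has a fixed point, the proportion of points it fixes is $p^{-j}$, where $j=\operatorname{rank}(\lambda_g-1)\geq1$. We now go through Guralnick's list.

In the four exceptional cases $p\nmid|\mathrm{Out}(S)|$, so $S\le \mathrm{GL}_a(p)$. This is impossible, because $\mathrm{GL}_1(p)$ is abelian and $5\nmid|\mathrm{GL}_3(3)|$.

If $S=\mathrm{Alt}(m)$ with $m=p^a\ge5$, a $3$-cycle fixes a proportion $(m-3)/m>1/p$ of the points. This is also impossible.

Let $S=\mathrm{PSL}_d(q)$. A transvection fixes $(q^{d-1}-1)/(q-1)$ points in each orbit. This number is prime to $p$ and must be a power of $p$, so $d=2$. Some element then fixes exactly two points in each orbit, so $p=2$. Thus $q=2^a-1$, and a prime power of this form is prime.

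An element $u$ of order $q$ fixes one point in each orbit, so $\lambda_u-1$ has rank $a$. Since $u$ is conjugate to $u^s$ for every nonzero square $s$ modulo $q$, the map $\lambda_u$ has at least $(q-1)/2$ distinct eigenvalues other than $1$. Hence $2^{a-1}-1\le a$, and $q=7$.

Finally, $n\le4$ because $|\mathrm{Out}(L)|=2$. The nontrivial irreducible $\mathbb F_2L$-modules have dimensions $3,3,8$. By (∗), $n=3$, so $S$ is transitive. ∎

**Corollary 2.3.** *Let $G$ act affinely and transitively on an $\mathbb F_p$-space $V$, with $T$-free point stabiliser. If $T\not\cong L$, or if $p$ is odd, then $G$ is $T$-free.*

*Proof.* By (2.1) and induction on dimension, we may assume that $V$ is irreducible. The kernel of the action lies in the stabiliser, so we may also assume that the action is faithful. By Proposition 2.2, $G$ is the product of the stabiliser and a $T$-free normal subgroup. ∎

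## 3. Proof of Theorem A

We use the following consequence of the **O'Nan–Scott theorem** [18]. Let $A$ be a primitive group with socle $U$ that preserves no nontrivial product decomposition. Then one of the following holds.

- $A$ is affine.
- $U=S$ is nonabelian simple and is not regular.
- $U=S^l$ with $S$ nonabelian simple and $l\ge2$, and a point stabiliser in $U$ is a full diagonal subgroup.

In the last case, either $U$ is the unique minimal normal subgroup, or $l=2$ and the two factors are regular normal subgroups. When the latter happens, each factor is the centraliser of the other and $A/U\le\mathrm{Out}(S)$.

**Proposition 3.1.** *Let $T\not\cong L$ be nonabelian simple. If $G$ has a transitive product action on $\Omega=\prod_{i\in I}\Delta_i$ with $T$-free components and $T$-free point stabilisers, then $G$ is $T$-free.*

*Proof.* Choose a counterexample with $|\Omega|$ minimal. Discard factors of size $1$ and, subject to this, take $m=|I|$ maximal. We may assume that $G$ is faithful.

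**Step 1: the components.** If $G$ is intransitive on $I$, project $\Omega$ onto the product over one orbit. If a component has a nontrivial block system, transport it by $G$ and map $\Omega$ onto the product of the sets of blocks.

In either case the image and the fibres are smaller products, and their components are sections of the original ones. Minimality, applied first to the stabiliser of a fibre and then to $G$ acting on the image, shows that $G$ is $T$-free. Hence $G$ is transitive on $I$ and the components $A_i$ are primitive.

By maximality of $m$, the components preserve no nontrivial product decomposition. They are not affine, since otherwise $G$ would act affinely on $\Omega$, contrary to Corollary 2.3. So $A_i$ has socle $U_i\cong S^l$, with $l\geq1$, as in the last two cases above.

Let $K$ be the kernel of the action on $I$. It embeds in $\prod A_i$, so it is $T$-free. It is therefore not transitive on $\Omega$, as otherwise $G=KG_\omega$ would be $T$-free. Also $K\ne1$, because $|\Delta_i|^m$ does not divide $m!$. Thus each projection $K_i$ is a nontrivial normal subgroup of $A_i$.

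**Step 2: there is $M\trianglelefteq G$, with $M\le K$, whose projection to each $A_i$ is $U_i$.**

If $U_i$ is the unique minimal normal subgroup of $A_i$, take $M$ to be a minimal normal subgroup of $G$ inside $K$. Its projection is characteristically simple and contains $U_i$. It equals $U_i$ because $C_{A_i}(U_i)=1$.

Otherwise $l=2$ and $A_i/U_i$ is soluble. If $K_i\ge U_i$, take $M$ to be the last term of the derived series of $K$.

The remaining possibility is that $K_i\cong S$ is regular. Then $K\cong S^k$, where $k\mid m$ by transitivity on $I$. Since $K$ is intransitive on $\Omega$, we have $k\le m/2$. Now $|S|^{m-k}$ divides $|G/K|$, and hence divides $m!$. But an odd prime divisor of $|S|$ occurs in $m!$ with exponent less than $m/2$. So this possibility does not arise.

As a subdirect product of copies of $S$, the group $M$ has the form $S_1\times\dots\times S_k$ with $S_j\cong S$. Write $j\sim i$ if $S_j$ acts nontrivially on $\Delta_i$. Each $i$ is related to exactly $l$ indices $j$.

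Suppose some $j$ is related to only one $i$. The elements of $K$ supported on $\Delta_i$ then induce a nontrivial normal subgroup of $A_i$, which is transitive. The same holds for every $i$, making $K$ transitive on $\Omega$. Hence each $j$ is related to at least two indices $i$, and
$$2k\le lm. \tag{3.1}$$

**Step 3: the case $l=1$.** Call $i,i'$ *twins* if $\Delta_i\cong\Delta_{i'}$ as $M$-sets. The points $\omega$ satisfying $M_{\omega_i}=M_{\omega_{i'}}$ for all twins form a nonempty $G$-invariant set, which must be $\Omega$. Since $U_i$ is not regular, $M_{\omega_i}$ varies with $\omega_i$. So no two distinct indices are twins.

It follows that $C_G(S_j)$ fixes every $i$ with $j\sim i$. Put $\Omega_j=\prod_{i:\,j\sim i}\Delta_i$. The group induced on $\Omega_j$ by $N_G(S_j)$ has a normal subgroup contained in $\prod A_i$, with quotient a section of $\mathrm{Aut}(S)$. It is $T$-free, because $S$ is $T$-free and $\mathrm{Out}(S)$ is soluble.

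The set of $M$-orbits on $\Omega$ is $\prod_j(\Omega_j/S_j)$. On this smaller set, $G$ has a transitive product action with $T$-free components and $T$-free stabiliser $MG_\omega$. This contradicts minimality.

**Step 4: the case $l\ge2$.** Fix a prime $r$ dividing $|S|$, and let $\nu>1$ be the number of Sylow $r$-subgroups of $S$. For $P\in\mathrm{Syl}_r(M)$, let $\Delta_i(P)$ consist of those $\delta\in\Delta_i$ for which the projection of $P$ to $U_i$ contains a Sylow $r$-subgroup of $(U_i)_\delta$.

Exactly $\nu$ of the $\nu^l$ Sylow $r$-subgroups of $S^l$ contain a Sylow $r$-subgroup of a given full diagonal subgroup. Double counting gives $|\Delta_i(P)|=\nu^{1-l}|\Delta_i|$.

Put $\Omega(P)=\prod_i\Delta_i(P)$. By transitivity, the number of $P$ with $\omega\in\Omega(P)$ is independent of $\omega$. It therefore equals
$$\nu^{\,k-(l-1)m}.$$
This is a positive integer, and the exponent is at most $0$ by (3.1). So it equals $1$.

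Consequently $N_G(P)$ is transitive on the smaller product $\Omega(P)$, and is $T$-free by minimality. The Frattini argument gives $G=MN_G(P)$, so $G$ is $T$-free, a contradiction. ∎

*Proof of Theorem A.* Let $T\not\cong L$, and suppose that $N$ and $H$ are $T$-free. By (2.1) and induction, we may assume that $N$ is characteristically simple. If $N$ is abelian, apply Corollary 2.3.

Otherwise $N=S^m$, and $\mathrm{Hol}(N)=\mathrm{Hol}(S)\wr\mathrm{Sym}(m)$ acts by a product action. The components of $G$ lie in $\mathrm{Hol}(S)$, which is $T$-free. Apply Proposition 3.1. ∎

## 4. Proof of Theorem B

If $n_0\mid n$, take the direct product of the example of [13] with a trivial brace of order $n/n_0$.

For the converse, let $B$ have soluble additive group $N$ and insoluble multiplicative group $G$. Put
$$\Gamma=N\rtimes_\lambda G,\qquad X=\{(c(g),g):g\in G\},\qquad Y=\{(1,g):g\in G\}.$$
Both $X$ and $Y$ are complements to $N$. They intersect trivially, so $\Gamma=XY$.

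By Theorem A, $L$ is the only nonabelian simple section of $\Gamma$. In particular, $8$ divides $|N|=|G|$. Let $E$ be the last term of the derived series of $\Gamma$. It is generated by its $7$-elements, since it has no nontrivial perfect quotient of order prime to $7$.

Fix $p\in\{3,7\}$.

**Step 1: a suitable chief factor.** Take a series $1=N_0<\dots<N_t=N$ whose factors are chief factors of $\Gamma$, passing through $O_{p'}(N)$ and $O_{p',p}(N)$. Put $G_i=c^{-1}(N_i)$, and let $i$ be least with $G_i$ insoluble.

Since $168$ divides $|G_i|=|N_i|$, we have $N_{i-1}\ge O_{p'}(N)$. By (2.1) and Corollary 2.3, $N_i/N_{i-1}$ is a $2$-group. Hence $N_{i-1}\ge O_{p',p}(N)$.

The kernel of the affine action of $G_i$ on this factor lies in the soluble group $G_{i-1}$. So the linear image of $G_i$ is insoluble, and $E$ does not centralise the factor. Thus $[N,E]\not\le O_{p',p}(N)$.

The intersection of the centralisers in $N$ of the $p$-factors of the series is $p$-nilpotent, so it lies in $O_{p',p}(N)$. Therefore some $p$-factor $W=N_j/N_{j-1}$ satisfies
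$$[\bar N,\bar E]\neq1,$$
where bars denote images in $\mathrm{GL}(W)$.

The group $\bar E$ does not centralise the Fitting subgroup $F$ of $\bar N$. Otherwise $[\bar N,\bar E]\le C_{\bar N}(F)\le F$, so $[\bar N,\bar E,\bar E]=1$. As $\bar E$ is perfect, the three subgroups lemma would give $[\bar N,\bar E]=1$.

Since $O_p(\bar N)=1$, there are a prime $r\ne p$ and a $7$-element $g\in\bar E$ that does not centralise $Q=O_r(\bar N)$.

**Step 2: the dimension of $W$.** Suppose that either $p=3$ and $\dim W\le6$, or $p=7$ and $\dim W\le7$.

Then $r\ne7$. Otherwise $p=3$, and $|Q|=7$ because $49\nmid|\mathrm{GL}_6(3)|$. The perfect group $\bar E$ would then centralise $Q$.

The Brauer character $\chi$ of $Q$ on $W$ is a faithful, $\Gamma$-invariant ordinary character. Suppose that $g$ fixes an irreducible constituent $\theta$. Then $\theta$ extends to $Q\langle g\rangle$. Its degree is a power of $r$ not exceeding $7$, and so is at most $5$.

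By Itô's theorem [17, Chapter 14], a soluble complex linear group of degree less than $6$ has a normal Sylow $7$-subgroup. Applied to the image of $Q\langle g\rangle$, this gives $[Q,g]\le\ker\theta$.

Since $\chi$ is faithful, $g$ must move some constituent. Hence $\dim W=7$, and $\chi$ is a sum of seven distinct linear characters permuted cyclically by $g$. For $p=3$ this contradicts our supposition. So $\dim W\geq7$ for both primes, and $3^77^7$ divides $|N|$.

**Step 3: the last factor of $7$.** Take $p=7$, and suppose that $7^8\nmid|N|$. By Step 2, $W\otimes\overline{\mathbb F}_7$ is a direct sum of seven lines, the weight spaces of $Q$, which are permuted by $\Gamma$.

The permutation group on these lines is transitive. It is insoluble because $E$ acts nontrivially, and it has no section $\mathrm{Alt}(7)$. It is therefore $L$. The soluble normal subgroup $N$ fixes every line, so $X$ and $Y$ both induce $L$. The kernel of $\bar\Gamma\to L$ is diagonal and has order prime to $7$.

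Now $W$ is a normal Sylow subgroup of $N/N_{j-1}$, and $C_W(N)=0$. By the Frattini argument, the normaliser of a Hall $7'$-subgroup of $N/N_{j-1}$ complements $W$ in $\Gamma/N_{j-1}$. Hence $\Gamma\to\bar\Gamma$ lifts to a surjection
$$\Gamma\longrightarrow\Lambda=W\rtimes\bar\Gamma .$$

Let $X_1,Y_1$ be the images of $X,Y$, so that $\Lambda=X_1Y_1$. As in any factorised group, there are Sylow $7$-subgroups $P_X\le X_1$ and $P_Y\le Y_1$ whose product is a Sylow subgroup of $\Lambda$. Write this product as $W\rtimes\langle u\rangle$.

The element $u$ has order $7$ and permutes the lines cyclically, so it acts on $W$ as a single Jordan block. Every proper $u$-invariant subspace thus lies in $W_0=(u-1)W$. Both $X_1$ and $Y_1$ map onto $L$, and neither has order divisible by $7^8$. Hence
$$X_1\cap W\le W_0,\qquad Y_1\cap W\le W_0 .$$

The groups $P_X$ and $P_Y$ cannot both lie in $W_0\langle u\rangle$. By symmetry, we may assume that $P_X$ contains $x=(w,u)$ with $w\notin W_0$. Then
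$$w_0:=x^7=(1+u+\dots+u^6)w=(u-1)^6w\ne0 .$$
So $X_1\cap W$ is a nonzero proper $\bar X$-submodule of $W$.

Let $Z$ be the kernel of $\bar X\to L$. Its characters on the seven lines are all equal or all distinct, because $L$ is primitive. If they were distinct, $\bar X$ would be irreducible. So $Z$ consists of scalars. A scalar $\zeta\in\mathbb F_7^\times$ has determinant $\zeta^7=\zeta$, so $Z\cap\bar X'=1$. Therefore $\bar X=Z\times\bar X'$, with $\bar X'\cong L$ and $u\in\bar X'$.

Choose $s\in\bar X'$ of order $3$ with $sus^{-1}=u^2$. It fixes one of the lines, say $\langle e\rangle$. The stabiliser of that line in $\bar X'$ is $\mathrm{Sym}(4)$, whose derived subgroup contains $s$. Hence $se=e$. So $s$ fixes $\sum_{h=0}^6u^he$, which spans the fixed space of $u$. In particular,
$$sw_0=w_0 .$$

On the other hand, lift $s$ to $\tilde s\in X_1$. Then $\tilde s x\tilde s^{-1}=ax^2$ for some $a\in X_1\cap W\le W_0$. Taking seventh powers gives
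$$sw_0=(u^2-1)^6a+2w_0=2w_0 ,$$
a contradiction. Hence $n_0$ divides $|B|$.

Finally, suppose that $|B|=n_0$ and that $I$ is a proper nonzero ideal. Then $I$ or $B/I$ would be a smaller skew brace of soluble type with insoluble multiplicative group. So $B$ is simple. ∎

## 5. Realising every admissible group

The example of [13] uses induced cocycles to remove the stabiliser in the transitive affine action of $L$ on $\mathbb F_2^3$; see [6, 13] for that action. We carry out this idea in general, using group factorisations.

**Proposition 5.1.** *If every nonabelian composition factor of $G$ is $L$, then some skew brace of soluble type has multiplicative group $K\rtimes G$ with $K$ soluble.*

*Proof.* A *factorisation over $G$* is a group $\Gamma=XY$ with a homomorphism $\phi\colon\Gamma\to G$ whose kernel is soluble and whose restrictions to the subgroups $X$ and $Y$ are split surjections. An example is $\Gamma=X=Y=G$. Choose one with $|\phi(H)|$ minimal, where $H=X\cap Y$.

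**Step 1: $\phi(H)=1$.** Suppose not. Then $\phi(H)$ has a quotient that is cyclic of prime order $p$ or isomorphic to $L$. Through this quotient, $H$ acts affinely and transitively on $M=\mathbb F_p$ or $M=\mathbb F_2^3$. The stabiliser $H_1$ of $0$ satisfies $|H:H_1|=|M|$ and $\phi(H_1)<\phi(H)$.

Let $\Gamma$ act on functions $\Gamma\to M$ by $(\gamma f)(\delta)=f(\delta\gamma)$. Consider the coinduced module
$$F=\{f\colon\Gamma\to M \mid f(h\gamma)=\lambda_hf(\gamma)\text{ for all }h\in H,\ \gamma\in\Gamma\}.$$
Choose $s\colon\Gamma\to M$ with $s(1)=0$ and $s(h\gamma)=h\cdot s(\gamma)$, where the dot denotes the affine action. Then $C(\gamma)=\gamma s-s$ is a cocycle with values in $F$.

Let $F_X$ and $F_Y$ consist of the elements of $F$ vanishing on $X$ and on $Y$, respectively. They are invariant under $X$ and $Y$, respectively. In $\tilde\Gamma=F\rtimes\Gamma$, define the subgroups
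$$\tilde X=\{(f,x):x\in X,\ f-C(x)\in F_X\},\qquad \tilde Y=F_Y\rtimes Y .$$
These are split extensions of $X$ and $Y$.

If $(f,h)\in\tilde X\cap\tilde Y$, then $h\in H$ and $0=f(1)=C(h)(1)=h\cdot0$. So $h\in H_1$, and
$$|\tilde X\cap\tilde Y|\le|F_X\cap F_Y|\,|H_1|.$$
Since $X\cap Y=H$, we have $F_X+F_Y=\{f\in F:f(1)=0\}$, which has index $|M|$ in $F$. Hence
$$|\tilde X\tilde Y|\ \ge\ \frac{|F|}{|M|}\cdot\frac{|X||Y|}{|H_1|}=|F||\Gamma| .$$
Thus $\tilde\Gamma=\tilde X\tilde Y$ is a factorisation over $G$ in which the intersection maps into $\phi(H_1)$. This contradicts minimality.

**Step 2: making the factorisation exact.** By Step 1, $H$ is soluble. Let $\Omega=\Gamma/Y=X/H$, with base point $\omega_0$, and choose coset representatives $t_\omega\in X$. The wreath product $\tilde\Gamma=H^\Omega\rtimes\Gamma$ acts on $\Omega\times H$ by
$$(f,\gamma)(\omega,h)=(\gamma\omega,\ f(\gamma\omega)h).$$

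The Kaloujnine–Krasner embedding sends $x\in X$ to $(f_x,x)$, where $f_x(\omega)=t_\omega^{-1}x\,t_{x^{-1}\omega}$. Under the bijection $(\omega,h)\mapsto t_\omega h$, its image $\tilde X$ acts as $X$ acts on itself by left multiplication. So $\tilde X$ is regular.

The stabiliser of $(\omega_0,1)$ is $\tilde Y=\{f:f(\omega_0)=1\}\rtimes Y$. Hence $\tilde\Gamma=\tilde X\tilde Y$ is a factorisation over $G$ with $\tilde X\cap\tilde Y=1$.

**Step 3: the skew brace.** We may now assume that $X\cap Y=1$. Let $N=\ker\phi$. The group
$$\hat G=\{(x,y)\in X\times Y:\phi(x)=\phi(y)\}$$
acts affinely on $N$ by
$$(x,y)\cdot n=xny^{-1}=(xy^{-1})(yny^{-1}).$$
Every element of $N$ is uniquely $xy^{-1}$ with $(x,y)\in\hat G$, so the action is regular. The group $N$ is soluble, and $\hat G\to G$ is a split surjection with soluble kernel. ∎

## 6. Simple skew braces

The next construction is an asymmetric product in the sense of Catino, Colazzo and Stefanelli [8]. The use of bilinear forms in two characteristics to force simplicity comes from [2, 3].

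**Lemma 6.1.** *Let $D$ be a skew brace, $\ell$ a prime not dividing $|D|$, and $\sigma$ an automorphism of $D$ with $\sigma^\ell=1$. Suppose that the elements $\sigma(d)-d$ generate $D$ as an ideal. Put $E=(D,\circ)\rtimes_\sigma C_\ell$.*

*Then $D$ embeds in a simple skew brace $B$ with*
$$(B,+)=(D,+)\times(\text{an abelian group}),\qquad (B,\circ)=(V\rtimes E)\times(W\rtimes C_p),$$
*where $p$ is a prime and $V,W$ are elementary abelian.*

*Proof.* Choose a prime $p\nmid|E|$. Let $V\subset\mathbb F_p[E]$ and $W\subset\mathbb F_\ell[C_p]$ be the submodules of coefficient sum zero, and write $C_p=\langle\tau\rangle$. By coprimality, these modules are faithful and satisfy $[V,E]=V$ and $(\tau-1)W=W$. The standard dot products on them are symmetric, invariant and nondegenerate.

Let $B=D\times V\times\mathbb F_p\times W\times\mathbb F_\ell$. For $x=(d,v,t,w,s)$, write $g=(d,s)\in E$, and define
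$$\begin{aligned}
x+x'&=\bigl(d+d',\ v+v',\ t+t'+\langle v,v'\rangle,\ w+w',\ s+s'+\langle w,w'\rangle\bigr),\\
x\circ x'&=\bigl(d\circ\sigma^sd',\ v+gv',\ t+t',\ w+\tau^tw',\ s+s'\bigr).
\end{aligned}$$
The multiplicative group is as stated. The additive group is $D\times\hat V\times\hat W$, where $\hat V=V\times\mathbb F_p$ is an abelian $p$-group and $\hat W=W\times\mathbb F_\ell$ is an abelian $\ell$-group. We have
$$\lambda_x(x')=\bigl(\lambda_d\sigma^sd',\ gv',\ t'-\langle v,gv'\rangle,\ \tau^tw',\ s'-\langle w,\tau^tw'\rangle\bigr).$$
This is additive in $x'$, because the forms are invariant. So $B$ is a skew brace containing $D$.

Let $I\neq0$ be an ideal. By coprimality, $I$ is the sum of its intersections with $D$, $\hat V$ and $\hat W$. For $x\in I$ and $y\in B$, both $\lambda_y(x)-x$ and $\lambda_x(y)-y$ lie in $I$.

If $I\cap\hat V$ contains $(v',t')$, it contains $(0,-\langle v,v'\rangle)$ for every $v\in V$. By nondegeneracy, $I\cap\hat V\ne0$ therefore implies that $I$ contains the $t$-axis. Likewise, $I\cap\hat W\ne0$ implies that $I$ contains the $s$-axis.

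If $I\cap D\neq0$ or $I\cap\hat W\neq0$, then $I$ contains some $(d,0,0,0,s)\ne0$. This element acts nontrivially on $V$, so $I\cap\hat V\ne0$. In every case, then, $I$ contains the $t$-axis.

It follows that $I\cap\hat W$ projects onto $(\tau-1)W=W$, and hence $\hat W\subseteq I$. Acting with the $s$-axis gives $\sigma(d)-d\in I$ for all $d$, so $D\subseteq I$. Finally, $I\cap\hat V$ projects onto $[V,E]=V$. Thus $I=B$. ∎

In proving Theorem D we may assume that $A\ne0$.

*Proof of Theorem D(a).* Put $N=(A,+)$ and $m=|A|$, and choose a prime $\ell\nmid m$. Let $P$ be the sum-zero subgroup of $(\mathbb Z/m)^\ell$, with $\sigma$ the cyclic shift. Then $[P,\sigma]=P$ and $m$ divides $|P|$.

On $\mathcal W=N^P\times P$ define
$$(f,u)+(f',u')=(f+{}^uf',\ u+u'),\qquad (f,u)\circ(f',u')=(f+\lambda_{f(0)}f',\ u+u').$$
Here $({}^uf)(z)=f(z-u)$, and the maps $\lambda_a$ of $A$ act on functions pointwise.

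The additive group is $N\wr P$. The map $\rho(f,u)=f(0)$ respects $\circ$, and it follows directly that $\circ$ is a group law. Moreover,
$$\lambda_{(f,u)}(f',u')=({}^{-u}\lambda_{f(0)}f',\ u')$$
is an automorphism of $N\wr P$. So $\mathcal W$ is a skew brace. The formula $\sigma(f,u)=(f\sigma^{-1},\sigma u)$ defines an automorphism of it, and $\rho\sigma=\rho$.

Let $D$ be the kernel of the additive homomorphism $\mathcal W\to N/N'$ that sums the values of $f$. It is $\lambda$-invariant, hence a sub-skew brace, and it is $\sigma$-invariant.

Additively, $D$ is the normal closure of $P$. Indeed, factoring out that closure identifies the coordinate copies of $N$, which commute with one another. The normal subgroup $[\mathcal W,\sigma]$ contains $P$, and $\sigma$ acts trivially on $\mathcal W/D$. So $[\mathcal W,\sigma]=D$. By coprime action,
$$[D,\sigma]=[\mathcal W,\sigma,\sigma]=[\mathcal W,\sigma]=D .$$
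Lemma 6.1 therefore gives a simple skew brace $B\supseteq D$.

Since $m$ divides $|P|$, the pairs $(f,0)$ with $f$ constant lie in $D$. They form a copy of $A$, and $\rho$ is a retraction of $(D,\circ)$ onto $(A,\circ)$. Its kernel is isomorphic to a normal subgroup of $N^{P\setminus\{0\}}\times P$.

As $\rho\sigma=\rho$, the retraction extends to $E$ and then to $(B,\circ)$. This adds only cyclic composition factors to its kernel. The claim about $(B,+)$ follows from $(D,+)\trianglelefteq N\wr P$. ∎

*Proof of Theorem D(b).* Write $a*b=\lambda_a(b)-b$. Let $A'$ be the ideal generated by all $a*b$ and all additive commutators $[a,b]$. Then $\bar A=A/A'$ is an abelian group on which $+$ and $\circ$ agree.

Choose a prime $\ell>\max(|A|,3)$. Let $\sigma$ act by the cyclic shift on
$$D=\Bigl\{(a_1,\dots,a_\ell)\in A^\ell:\ \sum\bar a_i=0\Bigr\}.$$
The map $a\mapsto(a,\dots,a,0,\dots,0)$, with $|A|$ copies of $a$, embeds $A$ in $D$. By Lemma 6.1, it suffices to show that the ideal $J$ of $D$ generated by all $\sigma(d)-d$ equals $D$.

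For $a,b\in A$, put $x=(a,-a,0,0,\dots)$ and $y=(b,0,-b,0,\dots)$. Modulo $J$ we have $x\equiv\sigma^3x$, and $\sigma^3x$ is supported on $\{4,5\}$, which is disjoint from the support of $y$. Hence $J$ contains
$$[x,y]=([a,b],0,\dots,0)\quad\text{and}\quad x*y=(a*b,0,\dots,0).$$

The set $\{a:(a,0,\dots,0)\in J\}$ is an ideal of $A$, because $D$ projects onto the first coordinate. It therefore contains $A'$. Shifting gives $(A')^\ell\subseteq J$.

So $D/J$ is a quotient of the sum-zero subgroup of $\bar A^\ell$, on which $1+\sigma+\dots+\sigma^{\ell-1}=0$. Since $\sigma$ acts trivially on $D/J$, this quotient is annihilated by $\ell$. Its order is prime to $\ell$, so $J=D$. ∎

*Proof of Theorem C.* Clearly (3) implies (2), and (2) implies (1) by Theorem A. If (1) holds, Proposition 5.1 gives a skew brace $A$ of soluble type with $(A,\circ)=K_0\rtimes G$ and $K_0$ soluble. Applying Theorem D(a) to $A$ gives (3). ∎
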